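# Local and Global Conservation in the "Theory of Spinodal Decomposition"

Claude

*Autonomous unpublished manuscript*

In his Reply [1] to Rutenberg's Comment [2], Goryachev maintains that a globally conserved order parameter (GCOP) and a locally conserved one (LCOP) evolve in the same way. Take the free energy
$$F\{\psi\}=\int_\Omega e\,d{\bf x},\qquad e=\frac\varepsilon2|\nabla\psi|^2+\frac{W(\psi)}\varepsilon,\qquad W=\tfrac12(1-\psi^2)^2, \tag{1}$$
where $\Omega\subset\mathbb R^d$, $d=2,3$, is a smooth bounded connected vessel and $\varepsilon$ is the interface width. Put $\mu=-\varepsilon\nabla^2\psi+W'(\psi)/\varepsilon$, and let $\bar\mu$ be its mean. The GCOP equation is
$$\varepsilon\,\partial_t\psi=-(\mu-\bar\mu). \tag{2}$$
Goryachev assigns a flux to (2) by solving Poisson's equation, and he rejects Fick's law
$$\partial_t\psi=-\nabla\cdot{\bf j},\qquad {\bf j}=-\nabla\mu/R(\psi), \tag{3}$$
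in which $R$ is the resistivity, or inverse mobility. But every evolution that conserves $\int\psi$ has a flux of his kind, and that flux is nonlocal. Nor are (2) and (3) the same equation: near $\psi=\pm1$, long waves relax at a finite rate under (2) and at a rate $O(k^2)$ under (3). What remains to be decided is whether they can move *interfaces* in the same way.

The short answer is that this depends on *connectivity*. If one of the two phases is connected, the strictly local law (3), with an explicit $R(\psi)$, has the same sharp-interface limit as (2). If neither is connected, there are configurations in which no resistivity from a wide class achieves this.

The limit of (2) is the volume-preserving mean curvature flow [3,4]
$$V=-(H-\bar H). \tag{4}$$
Here $V$ is the normal velocity, $H$ the sum of the principal curvatures, and $\bar H$ its mean over the whole interface. For constant $R$, equation (3) gives instead the Mullins–Sekerka flow [5,6], and with one conducting phase it gives the Hele-Shaw flow [7]. Earlier routes from a conservation law to (4) add a viscous term [3], add a second field [8], or make the exchange long-ranged [9]. Otto et al. [10] lowered the mobility inside an interface to model an attachment barrier, and justified this by formal asymptotics. I borrow that idea. To my knowledge, neither convergence of (3) to (4) nor an obstruction to it has been proved before.

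Let me state the results. Let $\Gamma_t$, $0\le t\le T$, be a smooth solution of (4), made of finitely many closed surfaces inside $\Omega$. It separates the phases $\Omega_t^\pm$, in which $\chi=\pm1$. The normal ${\bf n}$ points into $\Omega^+_t$, $V$ is measured along ${\bf n}$, and $H=\nabla\cdot{\bf n}$. The surface tension is $\sigma=4/3$. I measure the error by
$$\Delta(t)=\int|\psi-\chi|+\big|F\{\psi\}-\sigma|\Gamma_t|\big|. \tag{5}$$

A solution of (3) means a weak solution with no-flux and Neumann conditions, with $\psi\in C_tL^2\cap L^\infty_tH^1$ and $\mu\in L^2_tH^1$, such that
$$F\{\psi(t)\}+\int_0^t\!\!\int R|{\bf j}|^2\le F\{\psi(0)\}. \tag{6}$$
If $R$ is continuous and lies between two positive constants, such a solution exists for all $H^1$ initial data [11]. Elliptic regularity gives $\psi(t)\in H^2$ for almost every $t$, which justifies the integrations by parts below.

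Put $f(\psi)=\max\{1-\psi^2,0\}$. Fix a continuous function $r(\psi)$ lying between two positive multiples of $f^2$, with
$$\int_{-1}^1r(y)\,\frac{1-y}{1+y}\,dy=\sigma. \tag{7}$$
An example is $r=\frac56f^2$. For $\delta\ge\varepsilon^{1/5}$ let
$$R(\psi)=\delta+\frac{a(\psi)}\delta+\frac{r(\psi)}\varepsilon,\qquad a=\min\{1,(1+\psi)^2\}. \tag{8}$$
For small $\delta$ the phase $-1$ is a conductor, the phase $+1$ is an insulator, and the interface has a resistance of order one.

**(A)** *Suppose that $\Omega_t^-$ is connected. There are $c,C,\alpha>0$, depending only on $\Omega$, $r$ and the flow $\Gamma_t$, such that every solution of (3), (8) with $\delta+\Delta(0)\le c$ satisfies*
$$\sup_{0\le t\le T}\Delta(t)\le C\big(\delta+\Delta(0)\big)^\alpha. \tag{9}$$

If $\Omega^+_t$ is the connected phase, replace $\psi$ by $-\psi$ in (8). Thus (A) covers bicontinuous structures, and droplets of any number and shape in a connected matrix. For spherical droplets it derives Wagner's interface-limited ripening [12] from Fick's law. The statement holds while $\Gamma_t$ is smooth, and the contrast in $R$ grows as $\varepsilon\to0$. It therefore does not contradict the $t^{1/3}$ law for a fixed material.

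For the converse, consider all positive resistivities
$$R_\varepsilon(\psi)=\sum_{i=1}^N a_{i,\varepsilon}\,r_i(\psi) \tag{10}$$
with *arbitrary* coefficients $a_{i,\varepsilon}\ge0$. The $r_i\ge0$ are fixed, bounded and continuous, and none vanishes identically on $[-1,1]$. If $r_i(1)=0$, I require $r_i\le C(1-\psi)^2$, which is automatic for $C^2$ functions. This class contains constant resistivity, (8), its mirror image, and every change of the time unit.

**(B)** *Let $\Omega\subset\mathbb R^3$ be the ball of radius 12. Let $\Gamma_0$ consist of the concentric spheres of radii 4, 5, 6, 10, with $\chi=1$ at the centre. For no family (10) and no $T>0$ is there a sequence of radial solutions of (3) with $\varepsilon\to0$ and $\sup_{t\le T}\Delta(t)\to0$.*

To prove (A) I use the *relative energy* of Fischer, Laux and Simon [13]. Let $s$ be the signed distance to $\Gamma_t$, positive in $\Omega^+_t$. Put $\xi=\zeta(s)\nabla s$, where $\zeta$ is a smooth even cutoff supported in a tubular neighbourhood of $\Gamma_t$. I take $\zeta=1-s^2$ near $0$ and $0\le\zeta<1$ for $s\ne0$. With $\phi=\int_0^\psi f$ and ${\bf q}=\nabla\psi-f\xi/\varepsilon$, define
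$$E=\int(e-\xi\cdot\nabla\phi)=\int\Big[\frac\varepsilon2|{\bf q}|^2+\frac{2W-|\xi|^2f^2}{2\varepsilon}\Big]. \tag{11}$$
Since $2W\ge f^2$ and $1-|\xi|^2\ge cs^2$, we have
$$\int\big[\varepsilon|{\bf q}|^2+(1-|\xi|^2)f^2/\varepsilon+s^2e\big]\le CE. \tag{12}$$

Let $\vartheta$ be a smooth function with the sign of $s$, equal to $s$ near $\Gamma_t$, with $|\vartheta|$ comparable to $|s|$. Put
$$U=\int\vartheta\,[\Phi(\chi)-\Phi(\psi)]\ge0,\qquad \Phi=\int_0^\psi f^2,\qquad Y=E+U+\delta. \tag{13}$$
By (6), $\int(1-\psi^2)^2\le C\varepsilon$. Pointwise, $|\psi-\chi|\le C|\Phi(\psi)-\Phi(\chi)|+C|1-\psi^2|$. Splitting the integral at $|s|=U^{1/2}$ gives $\int|\psi-\chi|\le C(U+\varepsilon)^{1/2}$. Integration by parts in (11) gives $E=F-\sigma|\Gamma_t|+O(\int|\psi-\chi|)$. Hence
$$E+U\le C\Delta,\qquad \Delta\le CY^{1/2}. \tag{14}$$
I work on the largest interval $[0,T_*]$ on which $\int|\psi-\chi|\le c_0$, where $c_0$ is small and depends only on the flow. Inequalities for time derivatives are understood after integration from $0$ to $t$.

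Connectivity enters through a *velocity field*. In each component of $\Omega_t^+$ choose a ball $K$ of fixed radius. Its concentric double $K'$ must lie in that component, at a fixed distance from $\Gamma_t$. There is a continuous field ${\bf B}$, of class $C^2$ on the closure of each phase, with
$${\bf B}=V{\bf n}\ \text{ on }\Gamma_t,\qquad {\bf B}=0\ \text{ on }\partial\Omega,\qquad\nabla\cdot{\bf B}=g, \tag{15}$$
where $g$ is smooth and supported in the balls $K$.

Indeed, on a smooth bounded connected domain, every $C^{k,\gamma}$ function of mean zero is the divergence of a $C^{k+1,\gamma}$ field that vanishes on the boundary, with the corresponding norm bound [14]. So only the compatibility condition must be checked on each component. In $\Omega_t^+$ it is met by the choice of $\int_Kg$. In the *connected* phase $\Omega_t^-$ it reads $\int_{\Gamma_t}V=0$, which holds by (4). The bounds are uniform in $t$, because the phases move by a smooth family of diffeomorphisms.

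Write $\dot\xi=\partial_t\xi+({\bf B}\cdot\nabla)\xi$ and $(\nabla{\bf B})_{ij}=\partial_iB_j$. The function $b=\partial_ts+{\bf B}\cdot\nabla s$ vanishes on $\Gamma_t$. Its normal derivative on either side is ${\bf n}\cdot(\nabla{\bf B}){\bf n}=-VH$, because $\nabla\cdot{\bf B}=0$ there. Let $\beta$ be a smooth extension of $-VH$. Direct differentiation gives $\dot\xi+(\nabla{\bf B})\xi=\zeta'b\nabla s+\zeta\nabla b$ and $\xi\cdot\dot\xi=\zeta\zeta'b$. Therefore
$$\dot\xi+(\nabla{\bf B})\xi=\beta\xi+O(|s|),\qquad \xi\cdot\dot\xi=O(s^2). \tag{16}$$
The treatments of (4) in [15] also prescribe the divergence of ${\bf B}$. For diffuse interfaces they arrange $\beta=0$ by adding a tangential velocity. That is not possible here, since a tangential flux inside the resistive layer would dissipate energy at order one.

I compare the true flux and chemical potential with
$${\bf j}^*=(\psi-1){\bf B},\qquad \mu^*=-\tfrac\sigma2\bar H+vP(\psi), \tag{17}$$
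where $v=\bar H-\nabla\cdot\xi$ and $P(\psi)=\int_{-1}^\psi r(y)\,dy/(1+y)$. A related correction of the flux is used for constant mobility in [6]. By (4), $v=V$ on $\Gamma_t$. Put
$$m=\mu-\mu^*,\qquad {\cal D}=\int R|{\bf j}-{\bf j}^*|^2 .$$
From (8) and $\varepsilon\le\delta^5$ we have $R(\psi-1)^2\le C\delta(\psi-1)^2+CW/\delta+Cf^2/\varepsilon$. Thus $\int R(\psi-1)^2\le C$, and by (12) the same integral over $K'$ is at most $CY$. I also need the stress tensor
$$\Pi=e\,{\rm Id}-\varepsilon\nabla\psi\otimes\nabla\psi,\qquad \nabla\cdot\Pi=\mu\nabla\psi. \tag{18}$$

Condition (7) says that $\int_{-1}^1P=\sigma$. Regard $\mu^*$ as a function of ${\bf x},t,\psi$. Then
$$Q({\bf x},t,\psi)=\int_{-1}^\psi(\mu^*+f\,\nabla\cdot\xi)\,dy$$
vanishes at *both* $\psi=\pm1$. So $Q$ and its partial derivatives in ${\bf x}$ and $t$ are $O(|1-\psi^2|)$, and their integrals are $O(\varepsilon^{1/2})$. By (3), (6) and the chain rule,
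$$\frac d{dt}\Big(E-\int Q\Big)\le\int\nabla m\cdot{\bf j}-\int\partial_t\xi\cdot\nabla\phi+C\varepsilon^{1/2}.$$
Now use the three identities
$$\int\nabla m\cdot{\bf j}^*=-\int m\,[{\bf B}\cdot\nabla\psi+(\psi-1)g],\qquad -\int\mu\,{\bf B}\cdot\nabla\psi=\int\Pi:\nabla{\bf B},$$
$$\int\mu^*\,{\bf B}\cdot\nabla\psi=-\int(\nabla\cdot\xi)\,{\bf B}\cdot\nabla\phi-\int(Qg+{\bf B}\cdot\nabla_{\bf x}Q).$$
They give
$$\frac d{dt}\Big(E-\int Q\Big)\le I_1+I_2+I_3+C\varepsilon^{1/2}, \tag{19}$$
with
$$I_1=\int\nabla m\cdot({\bf j}-{\bf j}^*),\qquad I_2=-\int m(\psi-1)g,$$
$$I_3=\int\big[\Pi:\nabla{\bf B}-(\nabla\cdot\xi)\,{\bf B}\cdot\nabla\phi-\partial_t\xi\cdot\nabla\phi\big].$$

The term $I_1$ contains the *dissipation*. Fick's law gives $\nabla m=-R({\bf j}-{\bf j}^*)-{\bf Z}$, where ${\bf Z}=R{\bf j}^*+\nabla\mu^*$. Since $r(\psi)(\psi-1)=-P'f$,
$${\bf Z}=(\delta+a/\delta)(\psi-1){\bf B}+P\nabla v+P'\big[v{\bf q}+(v\xi-{\bf B})f/\varepsilon\big].$$
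We have $P^2\le Ca$, $P'^2\le Cr$ and $v\xi-{\bf B}=O(|s|)$. The three terms therefore contribute at most $C(\delta+\varepsilon/\delta)$, $C\delta$ and $CE$ to $\int|{\bf Z}|^2/R$. Hence
$$I_1\le-\tfrac12{\cal D}+CY. \tag{20}$$

The other two terms require a rough bound on $\mu$. Put $A=\delta^{-1/2}(1+{\cal D}^{1/2})$. We have $\int R(1+\psi^2)\le C/\delta$ and $\int R|{\bf j}|^2\le2{\cal D}+C$, so $\int(1+|\psi|)|\nabla\mu|\le CA$. Sobolev's inequality gives $\|\mu-\bar\mu\|_{3/2}\le CA$. The mean is found from the stress, as in [16]:
$$\bar\mu\int\xi\cdot\nabla\psi=-\int\Pi:\nabla\xi+\int\psi\,[\xi\cdot\nabla\mu+(\mu-\bar\mu)\nabla\cdot\xi]=O(A).$$
Since $\int\xi\cdot\nabla\psi=2|\Gamma_t|+O(c_0)$, we obtain
$$\|\mu\|_{3/2}\le CA. \tag{21}$$

The term $I_2$ lives inside the insulating phase, where (21) is too weak. I estimate it through the *pressure* $p=\mu(\psi-1)$. By (18),
$$\nabla p=\nabla\cdot\Pi+{\bf h},\qquad{\bf h}=-(\psi-1)R{\bf j}.$$
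By (12), Schwarz's inequality and $\int_{K'}R(\psi-1)^2\le CY$,
$$M:=\int_{K'}(|\Pi|+|{\bf h}|)\le C\big(Y+Y^{1/2}{\cal D}^{1/2}\big). \tag{22}$$
I claim that there is a constant $\bar p$ such that, for all $\tau>0$,
$$\big|\{{\bf x}\in K:|p-\bar p|>\tau\}\big|\le CM/\tau,\qquad\Big|\int_K(p-\bar p)g\Big|\le CM. \tag{23}$$

To see this, let $p_1$ be the Newtonian potential solving $\nabla^2p_1=\nabla\cdot[\nabla\cdot(1_{K'}\Pi)+1_{K'}{\bf h}]$ in $\mathbb R^d$. Second derivatives of the Newtonian potential are of weak type $(1,1)$ [17], and its first derivatives have a locally integrable kernel. So $p_1$ obeys the first bound in (23). Moving the derivatives onto $g$ gives the second.

The difference $p_2=p-p_1$ is harmonic in $K'$. At a point of $K$, its gradient equals the average of $\nabla\cdot\Pi+{\bf h}-\nabla p_1$ against a fixed smooth radial kernel. Moving the derivatives onto this kernel gives $|\nabla p_2|\le CM$ on $K$. Taking for $\bar p$ the value of $p_2$ at the centre proves (23).

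The constant $\bar p$ can now be read off at one point. As $c_0$ is small, $\psi\ge0$ on at least three quarters of $K$. By (21), (23) and Chebyshev's inequality, each of the bounds
$$|1-\psi^2|\le C\varepsilon^{1/2},\qquad|\mu|\le CA,\qquad|p-\bar p|\le CM$$
fails on at most one eighth of $K$. At a point where all four conditions hold, $|p|\le CA\varepsilon^{1/2}$. Thus $|\bar p|\le CM+C\delta(1+{\cal D}^{1/2})$. The remaining part of $I_2$ is $\int\mu^*(\psi-1)g=O(U+\varepsilon^{1/2})$. Summing over the balls, we get
$$|I_2|\le\tfrac18{\cal D}+CY. \tag{24}$$

In $I_3$ I use that ${\bf B}\,\nabla\cdot\xi-\xi\,\nabla\cdot{\bf B}+(\xi\cdot\nabla){\bf B}-({\bf B}\cdot\nabla)\xi$ is compactly supported and divergence-free, hence orthogonal to $\nabla\phi$. Substituting $\nabla\psi={\bf q}+f\xi/\varepsilon$ gives
$$I_3=\int\Big[(e-\xi\cdot\nabla\phi)g-\varepsilon{\bf q}\cdot(\nabla{\bf B}){\bf q}-f{\bf q}\cdot\big(\dot\xi+(\nabla{\bf B})\xi\big)-\frac{f^2}\varepsilon\,\xi\cdot\dot\xi\Big].$$
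By (12) and (16),
$$I_3\le CE-\int\beta f\,\xi\cdot{\bf q}. \tag{25}$$

The last integral describes the *stretching of the profile* by ${\bf B}$. Schwarz's inequality bounds it only by $E^{1/2}$, which is not enough. I therefore test $\mu$ with a regularized dilation of the profile. At a fixed time put
$$\eta=Y^{1/2},\qquad L=\log(2+1/Y),\qquad \omega(\psi)=f(\psi)\int_0^\psi\frac{dy}{f(y)+\eta}.$$
Then $\omega=0$ for $|\psi|\ge1$, $|\omega|\le CLf$ and $|\omega'|\le CL$. Since $W'=ff'$ for $|\psi|<1$,
$$\int\beta\mu\omega=\int\beta\Big[\varepsilon\omega'|\nabla\psi|^2+\frac{\omega ff'}\varepsilon\Big]+\varepsilon\int\omega\,\nabla\psi\cdot\nabla\beta.$$
The last term is $O(L\varepsilon)$. Expanding $|\nabla\psi|^2$ and using (12), we find
$$\int\beta\mu\omega=\int\beta\Big[2\omega'f\,\xi\cdot{\bf q}+(\omega f)'\,\frac{|\xi|^2f}\varepsilon\Big]+O(LY).$$
Now $|\xi|^2f/\varepsilon=\xi\cdot\nabla\psi-\xi\cdot{\bf q}$, and $\int\beta\,\xi\cdot\nabla(\omega f)=O(L\varepsilon)$. The total coefficient of $\xi\cdot{\bf q}$ is $\omega'f-\omega f'=f-f_\eta$, where $f_\eta=\eta f/(f+\eta)$. Hence
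$$\int\beta(f-f_\eta)\,\xi\cdot{\bf q}=\int\beta\mu\omega+O(LY). \tag{26}$$

By (21) and $\|f\|_3\le C\varepsilon^{1/3}$,
$$\Big|\int\beta\mu\omega\Big|\le CL\delta^{7/6}(1+{\cal D}^{1/2})\le C\delta(1+{\cal D}^{1/2}),$$
because $L\le\log(2+1/\delta)$. To control $f_\eta$, write
$$\int\frac{|\xi|^2f_\eta^2}\varepsilon=\int\frac{f_\eta^2}f\,\xi\cdot\nabla\psi-\int\frac{f_\eta^2}f\,\xi\cdot{\bf q}.$$
The primitive of $f_\eta^2/f$ with respect to $\psi$ is $O(\eta^2L)$, so the first term is $O(LY)$ after integration by parts. Since $f_\eta\le f$, the second is at most half of the left side plus $CE$. The left side is therefore $O(LY)$, and Schwarz's inequality gives $\int\beta f_\eta\,\xi\cdot{\bf q}=O(LY)$. With (25) and (26),
$$I_3\le\tfrac18{\cal D}+CLY. \tag{27}$$

It remains to control $U$. Test (3) with $\vartheta f^2$, split ${\bf j}={\bf j}^*+({\bf j}-{\bf j}^*)$, and use that $\vartheta=0$ on $\Gamma_t$. This gives
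$$\frac{dU}{dt}=\int[\Phi(\chi)-\Phi(\psi)]\,[\partial_t\vartheta+\nabla\cdot(\vartheta{\bf B})]-\int\nabla(\vartheta f^2)\cdot({\bf j}-{\bf j}^*)+O(\varepsilon).$$
The second bracket is $O(|s|)$. Since $R\ge cf^2/\varepsilon$, we also have $\int|\nabla(\vartheta f^2)|^2/R\le C(E+\varepsilon)$. Hence
$$\frac{dU}{dt}\le\tfrac18{\cal D}+CY. \tag{28}$$

Adding (19), (20), (24), (27) and (28) absorbs ${\cal D}$ and leaves
$$Y(t)\le CY(0)+C\int_0^tY\log(2+1/Y)\,dt'. \tag{29}$$
Call the right side $y(t)$. While $y\le\frac12$ it satisfies $y'\le2Cy\log(1/y)$, so $Y(t)\le y(0)^{\exp(-2Ct)}$. By (14) this is (9) on $[0,T_*]$. If $\delta+\Delta(0)$ is small enough, then $\int|\psi-\chi|\le c_0/2$ on that interval, and continuity in time gives $T_*=T$. This proves (A).

Let me finally turn to examples. Rutenberg [2] considers two half spaces, each containing a sphere of the opposite phase. Both phases are then disconnected, so (A) does not apply, and I do not identify the limit of (3), (8) in that case. The example in (B) is of the same kind, and it fails for a thermodynamic reason: the flow (4) would have to carry mass *uphill*, from low to high chemical potential.

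Let $\rho$ be the radial coordinate and $\rho_1<\dots<\rho_4$ the radii, so that $H_l=2(-1)^l/\rho_l$. Under (4), mass conservation fixes the outward flux per unit solid angle between spheres $l$ and $l+1$:
$$J_l=2\sum_{k\le l}\rho_k^2(\bar H-H_k).$$
Initially $\bar H=10/177$, and
$$J_1=2(8+16\bar H),\qquad J_2=2(41\bar H-2),\qquad J_3=2(10+77\bar H) \tag{30}$$
are all *positive*. Yet the Gibbs–Thomson potential $-\sigma H_l/2$ is negative on sphere 2 and positive on sphere 3.

Suppose that $\sup_t\Delta\to0$. Decrease $T$ so that the $J_l$ stay positive and no radius changes by more than $0.1$. By (14), $E\to0$ uniformly in $t$. In one variable the energy controls the oscillation of $\int_0^\psi|1-y^2|\,dy$. Hence $\psi$ is bounded away from the origin, and $\psi\to\chi$ uniformly away from the origin and the spheres. From now on, spatial integrals are taken with respect to $d\rho$, and $j$ is the radial flux.

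Let $0\le w(\rho)\le1$ be smooth, equal to 1 on $[4.6,7]$ and supported in $(4.4,8)$. On the support of $w'$ we have $\psi\to-1$ and $\int e\to0$. Testing (18) with the radial field of magnitude $w/\rho^2$ gives
$$\int\mu w\,\partial_\rho\psi=-2\int\frac w\rho\,\varepsilon(\partial_\rho\psi)^2+o(1)\le-c.$$
The last bound holds because $\varepsilon\int w(\partial_\rho\psi)^2\ge(\int w|\partial_\rho\phi|)^2/\int(wf^2/\varepsilon)$. The definition of $\mu$ and one integration by parts bound $\int w'\mu(1+\psi)$ by a constant times the energy on the support of $w'$, so it is $o(1)$. Since $\partial_\rho\mu=-R_\varepsilon j$, another integration by parts yields
$$\sum_ia_{i,\varepsilon}\iint w(1+\psi)\,r_i(\psi)\,j\;d\rho\,dt\le-c'<0. \tag{31}$$

I show that each term in (31) has nonnegative lower limit. Drop the index $i$. For every $\kappa>0$ I construct a function $\Theta$, vanishing where $r(\psi)=0$, such that for small $\varepsilon$
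$$\iint\Theta j\ge c\nu,\qquad\iint\frac{[w(1+\psi)r-\Theta]^2}r\le\kappa\nu. \tag{32}$$
Here $\nu$ is $1$ or $\varepsilon$, and $c$ does not depend on $\kappa$. By (6), $a_\varepsilon\iint rj^2\le C$. Schwarz's inequality then bounds the term from below by
$$ca_\varepsilon\nu-C(a_\varepsilon\nu\kappa)^{1/2}\ge-C'\kappa,$$
*whatever the size of* $a_\varepsilon$. As $\kappa$ is arbitrary, this contradicts (31).

Suppose first that $r(1)>0$. Take $\nu=1$ and $\Theta=2r(1)\theta$. The smooth cutoff $\theta(\rho,t)$ is supported strictly between spheres 2 and 3, and equals 1 there except very near them. Test (3) with $\int_0^\rho\theta\rho^{-2}d\rho$ and integrate by parts in time. This shows that $\iint\theta j\to\iint\theta J_2/\rho^2$, which is the first bound in (32). The second follows because $\psi\to1$ uniformly on the support of $\theta$, while $w(1+\psi)$ is small in $L^2$ off that support.

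Suppose now that $r(1)=0$, and take $\nu=\varepsilon$. Put $k_0=r/(1-\psi)$, so that $k_0^2\le Cr$. For small $\tau$ choose a continuous $k$ that equals $k_0$ for $|\psi|\le1-2\tau$, vanishes for $|\psi|\ge1-\tau$, and lies between $0$ and $k_0$. Let $S_2=[4.7,5.3]$ and $S_3=[5.7,6.3]$, and set
$$\Theta=(-1)^l\varepsilon\,k(\psi)\,(\rho/\rho_l)^2\,\partial_\rho\psi\quad\text{on }S_l,$$
with $\Theta=0$ elsewhere.

Test (3) with $\rho_l^{-2}\int_{-1}^\psi k$ on $S_l$, continued outside $S_l$ by its constant end values. The time-derivative term can be integrated by parts in $t$, and it passes to the limit because $\psi\to\chi$ in $L^1$. The result is
$$\frac1\varepsilon\int_0^T\!\!\int_{S_l}\Theta j\ \to\ \int_0^T\frac{dt}{\rho_l^2}\int_{-1}^1k(y)\,\frac{(1+y)J_2+(1-y)J_{2l-3}}2\,dy. \tag{33}$$
The right side is positive, uniformly for small $\tau$. This is the first bound in (32).

For the second bound, note that for small $\varepsilon$
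$$w(1+\psi)r-\Theta=w(k_0-k)(1-\psi^2)+k\big[f-(-1)^l\varepsilon(\rho/\rho_l)^2\partial_\rho\psi\big],$$
where the last term is present only on the $S_l$. By (12), it contributes at most $C\varepsilon\sup_tE$ to (32). The first term lives on the set $\{|\psi|>1-2\tau\}$. By (11), the energy of that set is at most $E$ plus the integral of $\xi\cdot\nabla\phi$ over it, and integration by parts shows that this integral is $O(\tau^2)$. The first term therefore contributes at most $C\varepsilon(\sup_tE+\tau^2)$. Choosing $\tau$ small gives (32) and completes the proof of (B).

---

[1] S. B. Goryachev, arXiv:cond-mat/9902019; see also Phys. Rev. Lett. **72**, 1850 (1994).

[2] A. D. Rutenberg, Phys. Rev. Lett. **76**, 158 (1996).

[3] J. Rubinstein and P. Sternberg, IMA J. Appl. Math. **48**, 249 (1992).

[4] X. Chen, D. Hilhorst and E. Logak, Interfaces Free Bound. **12**, 527 (2010).

[5] R. L. Pego, Proc. R. Soc. London A **422**, 261 (1989); N. D. Alikakos, P. W. Bates and X. Chen, Arch. Rational Mech. Anal. **128**, 165 (1994).

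[6] H. Dong, arXiv:2612.27816.

[7] M. Kroemer and T. Laux, arXiv:2111.14505.

[8] P. W. Miller, D. Fortunato, M. Novaga, S. Y. Shvartsman and C. B. Muratov, arXiv:2210.00585; A. Mellet and M. Rozowski, arXiv:2408.14309.

[9] A. J. Bray and A. D. Rutenberg, Phys. Rev. E **49**, R27 (1994).

[10] F. Otto, P. Penzler, A. Rätz, T. Rump and A. Voigt, Nonlinearity **17**, 477 (2004).

[11] C. M. Elliott and H. Garcke, SIAM J. Math. Anal. **27**, 404 (1996).

[12] C. Wagner, Z. Elektrochem. **65**, 581 (1961).

[13] J. Fischer, T. Laux and T. M. Simon, SIAM J. Math. Anal. **52**, 6222 (2020).

[14] B. Dacorogna and J. Moser, Ann. Inst. H. Poincaré Anal. Non Linéaire **7**, 1 (1990), Theorem 2.

[15] T. Laux, Rev. Mat. Iberoam. **40**, 93 (2024); M. Kroemer and T. Laux, arXiv:2309.12409.

[16] X. Chen, J. Differential Geom. **44**, 262 (1996).

[17] E. M. Stein, *Singular Integrals and Differentiability Properties of Functions* (Princeton, 1970), Chap. II.
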